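\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\Hph}{{\mathcal H}_{\rm ph}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\Op}{{\rm Op}}

\begin{document}
\title{Exact Canonical Quantization for Perturbed Cosmological Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A time-reparametrization invariant system with constraint
$H=p_0+\lambda H_1(q,p)$ can be quantized order by order in $\lambda$ by means of
approximate gauge invariant variables. We show that, under two regularity
conditions, no approximation is needed if the rate of the clock $\hat q_0$ is a
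strictly positive operator. The perturbation may depend on both $q_0$ and $p_0$,
so the quantum constraint is nonlocal in time. Nevertheless, physical states
correspond one-to-one to their values at any given time, the Dirac and reduced
theories are unitarily equivalent, and exact Shanmugadhasan operators exist. For
bounded perturbations this covers the range
$|\lambda|\,\|[\hat H_1,\hat q_0]\|<\hbar$, and the constant is optimal. We also
prove that the quantum perturbation series converges for perturbations analytic
in $p_0$ and small $\lambda$, and we establish the classical limit in operator
norm. The results apply to scalar field cosmologies with the potential cut off
outside the perturbative region.

\medskip\noindent
Keywords: Canonical Quantization, Problem of Time, Minisuperspace Models.
\end{abstract}

\section{Introduction}
Since Dirac's work on constrained systems \cite{dirac} there have been two
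canonical routes to quantum gravity. One may impose the Hamiltonian constraint on
wave functions, or one may first choose a clock and then write a Schr\"odinger
equation. Whether the two routes agree is part of the problem of time
\cite{kuchar}, and the question is nontrivial even in minisuperspace. The answer
is immediate in Shanmugadhasan variables \cite{shan}, where the constraint is one
of the momenta. For a nonintegrable system these variables are not known
explicitly and need not exist \cite{haj,chaos}.

Cavagli\`a \cite{cav} considered constraints of the form
\be
H=p_0+\lambda H_1(q_\mu,p_\mu)\,,\qquad \mu=0,\dots,N-1\,,
\label{H}
\ee
and constructed Shanmugadhasan variables to any finite order in $\lambda$. The
Dirac and reduced quantizations of the truncated system then coincide. Three
problems were left open. The series were not expected to converge globally.
Quantization in the new variables might be inequivalent to quantization in
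$(q,p)$. Finally, the old variables were not represented by operators. Other
approximate treatments include the one-loop equivalence of Barvinsky and Krykhtin
\cite{BK} and the perturbative observables of Dittrich and Tambornino \cite{DT}.

Exact equivalence is known when the clock does not interact with the other
degrees of freedom \cite{trinity}. If $H_1$ depends on $p_0$, however, the
quantum constraint is in general a Schr\"odinger equation that is nonlocal in
time \cite{SA}, and the usual norm need not be conserved \cite{paiva,rijavec}.
Chataignier and Smith \cite{CS} have pointed out that unitarity requires an
operator Faddeev-Popov measure. One then needs to know when this operator exists
and is invertible, and when the wave function at one time determines the state.
Existence theorems for equations with noncausal kernels assume that the kernel is
small and has compact support or finite range in time \cite{LV,FMS}.

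In this paper we show that these properties follow from the quantum version of
the condition $[q_0,H]_P>0$, together with two regularity assumptions. For this
class of constraints the equivalence of Ref.\ \cite{cav} holds exactly, up to an
optimal value of the coupling. The main step is an identity of Hardy type which
solves the nonlocal Cauchy problem without any expansion. We then recover
perturbation theory and the classical limit, with error bounds, and discuss the
cosmological models of Ref.\ \cite{cav}.

\section{Classical Reduction of Perturbed Systems\label{CL}}
We begin with the classical theory, where the construction is standard. Let
$C_b^\infty$ denote the smooth functions that are bounded together with all their
derivatives. Suppose that $H_1\in C_b^\infty$ is real and that
\be
[q_0,H]_P=1+\lambda\,\partial H_1/\partial p_0\ge c>0\,.
\label{clpos}
\ee
The flow of $H$ is complete and every orbit crosses the surface $q_0=0$ once. Let
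$Q_0$ be the gauge parameter elapsed since the crossing, let $Q_i,P_i$
($i\ge1$) be the values of $q_i,p_i$ at the crossing, and set $P_0=H$. These are
global coordinates. They are canonical because the symplectic form is invariant
under the flow and restricts to $dq_i\wedge dp_i$ on $q_0=0$.

Locally, for small $\lambda$, the transformation is generated by the solution of
$H(q,\partial W/\partial q)=P_0$ with $W=q_iP_i$ at $q_0=0$. Its Taylor series
$W=q_\mu P_\mu+\lambda W_1+\dots$ is that of Ref.\ \cite{cav}, with $W_n=0$ at
$q_0=0$.

The classical series can diverge somewhere for every $\lambda\ne0$. For example,
take $H_1=\sin q_1\sin p_1$. On $p_1=0$ we have $\dot q_1=\lambda\sin q_1$, so at
$q_1=\pi/2$
\be
Q_1=2\arctan e^{-\lambda q_0}\,.
\label{cldiv}
\ee
The radius of convergence is $\pi/2|q_0|$, which tends to zero along the time
axis.

\section{Exact Quantization of Perturbed Nonintegrable Systems\label{EQ}}
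We set $\hbar=1$ and write $t$ for $\hat q_0$. Let $\cK$ be the separable Hilbert
space of the remaining degrees of freedom, for instance $L^2(\R^{N-1})$, with
norm $|\cdot|$. The kinematical space is $\cH=L^2(\R;\cK)$, with norm $\|\cdot\|$
and product $\la\cdot,\cdot\ra$ antilinear in the first entry. The domain of
$\hat p_0=-i\,d/dt$ is the Sobolev space $\cD=H^1(\R;\cK)$. We assume the
following.
\begin{itemize}
\item[(A)] $\hat H$ is self-adjoint with domain $\cD$.
\item[(B)] The clock rate $B=i[\hat H,t]$ and the commutator $B'=i[B,t]$, defined
as forms on $C_c^\infty(\R;\cK)$, are bounded operators.
\item[(C)] $B\ge c$ for some $c>0$.
\end{itemize}
By (A) and the closed graph theorem, the graph norms of $\hat H$ and $\hat p_0$
are equivalent. The letter $C$ denotes constants that depend only on this
equivalence and on $c$, $\|B\|$, $\|B'\|$. They are unchanged by translations
of $t$.

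Let $\hat H=\hat p_0+\lambda\hat H_1$, where $\hat H_1$ is bounded and
self-adjoint and its first two commutators with $t$ are bounded. Then (A) and (B)
hold for all real $\lambda$, and (C) holds if
\be
|\lambda|\,\|[\hat H_1,t]\|<1\,.
\label{thr}
\ee
The norm of $\lambda\hat H_1$ need not be small. We may also replace $\hat p_0$
by $\hat p_0+\hat h_0$, with $\hat h_0$ any self-adjoint operator on $\cK$,
bounded or not. Indeed, conjugation by $e^{it\hat h_0}$ removes $\hat h_0$ and
commutes with $t$.

Put $w=\sqrt{1+t^2}$. Let $\cH_\pm$ be the mutually dual spaces with norms
$\|\psi\|_\pm=\|w^{\pm1}\psi\|$, and let $\cD_\pm=w^{\mp1}\cD$. For
$\psi,f\in\cH_-$ the equation $\hat H\psi=f$ means that
$\la\hat Hu,\psi\ra=\la u,f\ra$ for all $u\in\cD_+$. (We check below that
$\hat Hu\in\cH_+$.) The space of physical states is
\be
\Hph=\{\psi\in\cH_-:\ \hat H\psi=0\}\,.
\ee
The Dirac inner product will be defined by group averaging \cite{marolf}, that
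is, by the limit $\epsilon\downarrow0$ of
\be
\eta_\epsilon=\int d\tau\,e^{-\epsilon|\tau|}e^{-i\tau\hat H}
=-i\left[(\hat H-i\epsilon)^{-1}-(\hat H+i\epsilon)^{-1}\right].
\ee
Our main result is that {\it under {\rm (A)--(C)} the following statements hold.}
\begin{itemize}
\item[(i)] {\it Physical states are bounded continuous functions of $t$. For
every $t$ the map $\gamma_t:\psi\mapsto\psi(t)$ is a bijection of $\Hph$ onto
$\cK$.}
\item[(ii)] {\it For $f\in\cH_+$ the limit $\eta f=\lim\eta_\epsilon f$ exists
weakly in $\cH_-$. The range of $\eta$ is $\Hph$, and
$(\eta f_1,\eta f_2)=\la f_1,\eta f_2\ra$ makes $\Hph$ a Hilbert space.}
\item[(iii)] {\it There is a norm-continuous family of Faddeev-Popov operators
$\Delta(t)$ on $\cK$ such that, for every $t$,}
\be
(\psi_1,\psi_2)=\la\psi_1(t),\Delta(t)\psi_2(t)\ra_\cK\,,\qquad
C^{-1}\le\Delta(t)\le C\,.
\label{FP}
\ee
{\it Hence $\Gamma_t=\Delta(t)^{1/2}\gamma_t$ is unitary from $\Hph$ onto $\cK$,
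and the reduced wave function $\Gamma_t\psi$ evolves with the unitary propagator
$U(t,s)=\Gamma_t\Gamma_s^*$.}
\item[(iv)] {\it Equation {\rm (\ref{F})} below defines a unitary map $F$ of
$\cH$ onto $L^2(\R,dE;\cK)$ which turns $\hat H$ into multiplication by $E$.}
\end{itemize}
The next four subsections contain the proof.

\subsection{Physical States}
By (B) we have $t\hat Hu=\hat Htu+iBu$ on $C_c^\infty$, and by density on
$\cD_+$. So $\hat H$ is bounded from $\cD_+$ to $\cH_+$. For $G=(t-z)^{-1}$ with
$z$ nonreal it follows that
\be
\hat HG=G\hat H+iGBG\qquad\hbox{on }\cD\,.
\label{res}
\ee
Every $u\in\cD_+$ has the form $G^*v$ with $v\in\cD$. Inserting this in the weak
equation, and using Eq.\ (\ref{res}) and self-adjointness, we find that
$\hat H\psi=f$ is equivalent to
\be
\phi=G\psi\in\cD\,,\qquad (t-z)\hat H\phi=f+iB\phi\,.
\label{reg}
\ee
Thus $\hat H$ is bounded from $\cD_-$ to $\cH_-$, and
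\be
\|\psi\|_{\cD_-}\le C\bigl(\|\psi\|_-+\|\hat H\psi\|_-\bigr)\,.
\label{ell}
\ee
In particular, physical states are continuous and satisfy
$|\psi(0)|\le C\|\psi\|_-$.

We shall need the relation
\be
2\,\im\la\phi,t\hat H\phi\ra=\la\phi,B\phi\ra\qquad
\hbox{if }\phi\in\cD,\ t\hat H\phi\in\cH\,.
\label{vir}
\ee
To prove it, let $t_\nu=t/(1+\nu^2t^2)=(G+G^*)/2\nu^2$, where $z=i/\nu$. By Eq.\
(\ref{res}),
\[
2\,\im\la\phi,t_\nu\hat H\phi\ra=\la\phi,i[\hat H,t_\nu]\phi\ra
=-\frac{1}{2\nu^2}\la\phi,(GBG+G^*BG^*)\phi\ra\,.
\]
As $\nu\to0$ we have $G/\nu\to i$ strongly and
$t_\nu\hat H\phi\to t\hat H\phi$, which gives Eq.\ (\ref{vir}).

Now consider the space
\[
X=\{\psi\in\cD_-:\ \psi(0)=0,\ \hat H\psi\in\cH\}\,.
\]
For $\psi\in X$ the function $\phi=\psi/t$ belongs to $\cH$, by the ordinary
Hardy inequality near $t=0$ and because $\psi\in\cH_-$. We claim that
\be
\la\phi,B\phi\ra=-2\,\im\la\phi,\hat H\psi\ra\,.
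\label{hardy}
\ee
Set $f=\hat H\psi$ and $\phi_\epsilon=\psi/(t-i\epsilon)$, so that
$\phi_\epsilon\to\phi$ in $\cH$. Take the product of Eq.\ (\ref{reg}), for
$z=i\epsilon$, with $\phi_\epsilon$. By Eq.\ (\ref{vir}), twice the imaginary
part reads
\[
\la\phi_\epsilon,B\phi_\epsilon\ra-2\la\phi_\epsilon,\epsilon\hat H\phi_\epsilon\ra
=2\,\im\la\phi_\epsilon,f\ra+2\la\phi_\epsilon,B\phi_\epsilon\ra\,.
\]
The operators $\epsilon/(t-i\epsilon)$ are contractions and tend strongly to
zero. Therefore
$\epsilon\hat H\phi_\epsilon=\epsilon(t-i\epsilon)^{-1}(f+iB\phi_\epsilon)\to0$,
and Eq.\ (\ref{hardy}) follows. Using (C) we obtain
\be
\|\psi\|_-\le\|\psi/t\|\le\frac{2}{c}\,\|\hat H\psi\|\,,\qquad\psi\in X\,.
\label{hardy2}
\ee

By Eqs.\ (\ref{ell}) and (\ref{hardy2}), the map $\hat H:X\to\cH$ is injective
and has closed range. Let $v$ be orthogonal to the range. For $u\in\cD_+$ we have
$tu\in X$, hence
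\[
\la\hat Hu,tv\ra=\la\hat Htu+iBu,v\ra=\la u,-iBv\ra\,.
\]
So $\psi=tv$ solves $\hat H\psi=-iBv$ and lies in $\cD_-$. Since $\psi$ is
continuous and $\psi/t\in\cH$, we have $\psi(0)=0$, that is, $\psi\in X$.
Equation (\ref{hardy}) now gives $\la v,Bv\ra=2\la v,Bv\ra$, so $v=0$. Thus
$\hat H:X\to\cH$ is a bijection.

Given $\xi\in\cK$, solve $\hat H\psi_1=-\hat H(e^{-|t|}\xi)$ in $X$. Then
$\psi=e^{-|t|}\xi+\psi_1$ is a physical state with $\psi(0)=\xi$. By Eq.\
(\ref{hardy2}) it is the only one, and $\|\psi\|_-\le C|\xi|$. Translating in
$t$, we conclude that every $\gamma_s$ is a bijection and that
\be
C^{-1}|\psi(s)|^2\le\int\frac{|\psi(t)|^2\,dt}{1+(t-s)^2}\le C|\psi(s)|^2\,,
\qquad\psi\in\Hph\,.
\label{loc}
\ee

\subsection{The Conserved Flux}
Define a smooth step function and the associated flux operator by
\be
\chi_s(t)=\frac12+\frac1\pi\arctan\frac{t-s}{R}\,,\qquad K_s=i[\hat H,\chi_s]\,.
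\ee
We first show that, with a universal constant $\kappa$,
\be
K_s=\sqrt{\chi_s'}\,(B+{\mathcal R})\sqrt{\chi_s'}\,,\qquad
\|{\mathcal R}\|\le\kappa\|B'\|/R\,.
\label{K}
\ee
Replacing $t$ by $(t-s)/R$ divides $B$ by $R$ and $B'$ by $R^2$, so it is enough
to take $s=0$, $R=1$. Put $\theta=\arctan t$ and $x={\rm arcsinh}\,t$. For two
points $t_1,t_2$ let $\delta=\theta_1-\theta_2$. The addition formulas give
$w_1w_2\sin\delta=t_1-t_2$ and
$w_1w_2\cos^2(\delta/2)=\cosh^2[(x_1+x_2)/2]$. Therefore
\be
w_1w_2\,\delta=(t_1-t_2)+(t_1-t_2)^2\,m\,,\qquad
m=\frac{\delta-\sin\delta}{4\sin^2(\delta/2)}\;{\rm sech}^2\frac{x_1+x_2}{2}\,.
\label{trig}
\ee
The first factor of $m$ agrees on $|\delta|\le\pi$ with a function in
$C_c^\infty(\R)$. The second is a Schwartz function of $x_1+x_2$. Hence there is
a Schwartz function $\mu$ such that
\[
m=\int d\alpha\,d\beta\,\mu(\alpha,\beta)\,
e^{i(\alpha\theta_1+\beta x_1)}\,e^{i(-\alpha\theta_2+\beta x_2)}\,,
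\]
and the integral converges locally uniformly with all derivatives.

Let $k(t_1,t_2)$ be the distribution kernel of a matrix element of $\hat H$
between vectors of $\cK$. The corresponding kernels of $i[\hat H,\theta]$, $B$
and $B'$ are $-i\delta k$, $-i(t_1-t_2)k$ and $-(t_1-t_2)^2k$. Multiplying Eq.\
(\ref{trig}) by $-ik$ we get
\[
w\,i[\hat H,\theta]\,w=B+i\int d\alpha\,d\beta\,\mu\;
e^{i(\alpha\theta+\beta x)}\,B'\,e^{i(-\alpha\theta+\beta x)}\,.
\]
This is Eq.\ (\ref{K}) with $\kappa=\int|\mu|$. It shows that $K_s$ is bounded
from $\cH_-$ to $\cH_+$. By density, $K_s=i(\hat H\chi_s-\chi_s\hat H)$ holds on
all of $\cD_-$.

Fix $R\ge R_0=1+2\kappa\|B'\|/c$. (The constants below depend on $R$. For the
bounds in (iii) we take $R=R_0$.) Then
\be
\tfrac12c\,\chi_s'\le K_s\le2\|B\|\,\chi_s'\,.
\label{Kpos}
\ee
The function $g=\chi_s-\chi_{s'}$ and its derivative are $O(t^{-2})$, so $g$ maps
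$\cD_-$ into $\cD_+$. For $\psi\in\Hph$ it follows that
$\la\psi,(K_s-K_{s'})\psi\ra=i\la\psi,\hat Hg\psi\ra=0$. The flux
$J(\psi)=\la\psi,K_s\psi\ra$ is therefore independent of $s$. Equations
(\ref{loc}) and (\ref{Kpos}) give
\be
C^{-1}|\psi(s)|^2\le J(\psi)\le C|\psi(s)|^2\qquad\hbox{for all }s\,.
\label{J}
\ee
In particular physical states are bounded, and (i) is proved.

\subsection{Dirac and Reduced Quantization}
Let $f\in\cH_+$ and $u_\pm=(\hat H\mp i\epsilon)^{-1}f$. For $u\in\cD$ and any
real number $\sigma$ we have
$\la u,K_su\ra=2\,\im\la(\chi_s-\sigma)u,\hat Hu\ra$. Choose $\sigma=1$ for $u_+$
and $\sigma=0$ for $u_-$. In both cases the term proportional to $\epsilon$ is
nonpositive, so
\be
\begin{aligned}
\la u_+,K_su_+\ra&\le2\|u_+\|_-\,\|(1-\chi_s)f\|_+\,,\\
\la u_-,K_su_-\ra&\le2\|u_-\|_-\,\|\chi_sf\|_+\,.
\end{aligned}
\label{rad}
\ee
Setting $s=0$ and using Eq.\ (\ref{Kpos}) we find, uniformly in $\epsilon$,
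\be
\|u_\pm\|_-\le C\|f\|_+\,.
\label{lap}
\ee
This constant depends only on $B$ and $B'$. The same bound therefore holds for
$\hat H-E$, uniformly in $E\in\R$.

Write $\chi=\chi_0$ and $K=K_0$. Given $\psi\in\Hph$, choose
\[
f=-iK\psi=\hat H\chi\psi=-\hat H(1-\chi)\psi\in\cH_+\,.
\]
Let $u$ be a weak limit point of $u_+$ in $\cH_-$ as $\epsilon\to0$. Then
$\hat Hu=f$, so $u-\chi\psi$ is physical. For every $s$,
\[
J(u-\chi\psi)^{1/2}\le\la u,K_su\ra^{1/2}+\la\chi\psi,K_s\chi\psi\ra^{1/2}\,.
\]
Let $s\to-\infty$. The first term on the right tends to zero by Eqs.\
(\ref{rad}), (\ref{lap}) and weak lower semicontinuity. The second tends to zero
because $\psi$ is bounded and $\int\chi_s'\chi^2dt\to0$. Hence $u=\chi\psi$, so
$u_+\to\chi\psi$ weakly. The same argument with $s\to+\infty$ gives
$u_-\to-(1-\chi)\psi$. We conclude that
\be
\eta_\epsilon K\psi=u_+-u_-\to\psi\qquad\hbox{weakly in }\cH_-\,.
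\label{repr}
\ee

Now let $f\in\cH_+$ be arbitrary. By Eq.\ (\ref{lap}), $\eta_\epsilon f$ is
bounded in $\cH_-$ and $\hat H\eta_\epsilon f=\epsilon(u_++u_-)\to0$ in $\cH_-$.
So any weak limit point $\eta f$ is physical. Equation (\ref{repr}) and the
symmetry of $\eta_\epsilon$ give
\be
\la\psi,K\eta f\ra=\la\psi,f\ra\qquad\hbox{for all }\psi\in\Hph\,.
\label{riesz}
\ee
Since $K$ is positive definite, this determines $\eta f$, and the limit exists.
By Eq.\ (\ref{repr}), $\eta K\psi=\psi$, so $\eta$ is onto. Taking
$\psi=\eta f_1$ in Eq.\ (\ref{riesz}) identifies the Dirac product with the flux:
\be
(\psi_1,\psi_2)=\la\psi_1,K_s\psi_2\ra\qquad
\hbox{for all $s$ and all $R\ge R_0$}\,.
\label{flux}
\ee
The corresponding norm is equivalent to $\|\cdot\|_-$, and $\Hph$ is closed in
$\cH_-$. This proves (ii).

By Eqs.\ (\ref{J}) and (\ref{flux}), the operator
$\Delta(t)=(\gamma_t\gamma_t^*)^{-1}$ satisfies Eq.\ (\ref{FP}). By Eq.\
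(\ref{ell}), $\gamma_t$ is norm-continuous, and hence so is $\Delta(t)$. This
proves (iii).

Suppose in addition that $\hat H=\hat p_0+\lambda\hat H_1$ with $\hat H_1$
bounded on $\cD_-$, as is the case for Weyl symbols in $C_b^\infty$. Then the map
$\psi\mapsto\psi'=-i\lambda\hat H_1\psi$ is bounded from $\Hph$ to $\cD_-$. So
$\gamma_t$ and $\Gamma_t$ are continuously differentiable in norm, and the
nonlocal constraint is equivalent to the ordinary Schr\"odinger equation
\be
i\frac{d}{dt}\Gamma_t\psi=\hat H_{\rm eff}(t)\,\Gamma_t\psi\,,\qquad
\hat H_{\rm eff}=i\,\dot\Gamma_t\Gamma_t^*=\hat H_{\rm eff}^*\,.
\label{schr}
\ee

\subsection{Shanmugadhasan Operators}
For every real $E$ the operator $\hat H-E$ satisfies (A)--(C). We mark the
corresponding objects with a superscript $E$ and define, for $f\in\cH_+$,
\be
(Ff)(E)=(2\pi)^{-1/2}\,\Gamma_0^E\,\eta^Ef\,.
\label{F}
\ee
For $\hat H=\hat p_0$ this is the Fourier transform.

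The function $Ff$ is measurable. Indeed, $\eta^Ef$ is a pointwise weak limit of
continuous functions of $E$, and its value at $t=0$ is a limit of averages. So
$A_E=\gamma_0\eta^E$ is weakly measurable. By Eq.\ (\ref{riesz}) its adjoint
$A_E^\dagger:\cK\to\cH_-$ equals $\gamma_0^*$, whence
$\Delta^E(0)^{-1}=A_EKA_E^\dagger$. Since the spaces are separable,
$\Delta^E(0)^{1/2}A_Ef$ is measurable.

The quantity $\la f,\eta_\epsilon^Ef\ra/2\pi$ is the Poisson integral of the
spectral measure of $f$. It is uniformly bounded by Eq.\ (\ref{lap}). The measure
is therefore absolutely continuous, with density
$\la f,\eta^Ef\ra/2\pi=|Ff(E)|^2$. By polarization,
\[
\la f_1,g(\hat H)f_2\ra=\int dE\,g(E)\,\la Ff_1(E),Ff_2(E)\ra_\cK
\]
for all bounded Borel functions $g$. Thus $F$ extends to an isometry, and
expanding $\|Fg(\hat H)f-gFf\|^2$ shows that $Fg(\hat H)=gF$.

Let $\xi(E)$ be orthogonal to the range of $F$. It is then orthogonal to every
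$gFf$. So, for almost every $E$, $\xi(E)$ is orthogonal to $Ff(E)$ for all $f$ in
a countable dense subset of $\cH_+$. Since $\Gamma_0^E\eta^E$ is bounded and onto
$\cK$, we get $\xi=0$. This proves (iv).

For $\cK=L^2(\R^{N-1})$ we may now define
\be
\hat P_0=\hat H\,,\qquad\hat Q_0=F^*\,i\partial_E\,F\,,\qquad
\hat Q_i=F^*\hat q_iF\,,\qquad\hat P_i=F^*\hat p_iF\,.
\ee
These operators are self-adjoint and obey the canonical commutation relations in
Weyl form. They are exact Shanmugadhasan variables, and $F$ is the unitary
equivalence between the $(q,p)$ and $(Q,P)$ quantizations that was left open in
Ref.\ \cite{cav}. The old variables at clock time $t$ are represented on $\Hph$
by the self-adjoint operators $\Gamma_t^*\hat q_i\Gamma_t$ and
$\Gamma_t^*\hat p_i\Gamma_t$.

\subsection{Optimality of the Threshold}
Take $\cK={\mathbb C}$ and $\hat H=\hat p_0-\lambda\sin\hat p_0$, so that
$\|[\hat H_1,t]\|=1$. At $\lambda=1$ conditions (A) and (B) hold and $B\ge0$.
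However, if $\tilde f$ is the Fourier transform of $f$ and $\tilde f(0)\ne0$,
then
\[
\la f,\eta_\epsilon f\ra=\int dp\,
\frac{2\epsilon\,|\tilde f(p)|^2}{(p-\sin p)^2+\epsilon^2}
\ge{\rm const}\cdot\epsilon^{-2/3}
\]
for small $\epsilon$, as one sees from the interval $|p|\le\epsilon^{1/3}$. So
(ii) fails. For every $\lambda>1$ the equation $p=\lambda\sin p$ has a root
$p_*>0$. Then $\sin p_*t$ is a physical state that vanishes at $t=0$, and (i)
fails. Hence neither the constant nor the strict inequality in Eq.\ (\ref{thr})
can be improved.

\section{Perturbation Series and Classical Limit}
\subsection{Convergence of the Expansion in $\lambda$\label{PT}}
Let $\hat H=\hat p_0+\lambda\hat H_1$, with $\hat H_1$ bounded and self-adjoint,
and suppose that for some $\rho>0$
\be
\|e^{\pm\rho t}\hat H_1e^{\mp\rho t}\|\le M\,.
\label{an}
\ee
This is the operator form of analyticity in the strip $|\im p_0|<\rho$. Put
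$y=|\lambda|M/\rho$. We show that {\it the Taylor series in $\lambda$ of
$\Delta(t)$ and $U(t,s)$ converge in norm for $y<1/4$, for all $t$ and $s$. For
$y<1/5$ the Taylor polynomial $U_n$ of degree $n$ satisfies}
\be
\|U(t,s)-U_n(t,s)\|\le3\,e^{\rho|t-s|}\,\frac{(5y)^{n+1}}{1-5y}\,.
\label{err}
\ee

By the three lines theorem, $e^{-izt}\hat H_1e^{izt}$ is analytic and bounded by
$M$ for $|\im z|<\rho$. Cauchy's estimates then give (B) and
$\|[\hat H_1,t]\|\le M/\rho$. So Sect.\ \ref{EQ} applies for real $\lambda$ with
$y<1$.

Let $\Theta$ be the Heaviside function and $Z=i[\hat H_1,\Theta]$. With respect
to the splitting into $t>0$ and $t<0$ the operator $Z$ is off-diagonal, and Eq.\
(\ref{an}) gives $\|e^{\rho|t|}Ze^{\rho|t|}\|\le M$. For physical states we have
\be
(\psi,\psi)=|\psi(0)|^2+\lambda\la\psi,Z\psi\ra\,.
\label{sharp}
\ee
To see this, let $\tilde\chi=2\chi^{(R)}-\chi^{(2R)}$, where the superscript is
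the width of the step centered at zero. The tails of order $1/t$ cancel, so
$g=\tilde\chi-\Theta=O(|t|^{-3})$. By Eq.\ (\ref{flux}),
\[
(\psi,\psi)=\int\tilde\chi'|\psi|^2dt+\lambda\la\psi,Z\psi\ra
+2\,\im\la g\psi,\lambda\hat H_1\psi\ra\,.
\]
Since $\lambda\hat H_1\psi=i\psi'$, the last term equals
$\int g\,(|\psi|^2)'dt=|\psi(0)|^2-\int\tilde\chi'|\psi|^2dt$. This proves Eq.\
(\ref{sharp}).

Let $\cY$ be the space with norm $\|e^{-\rho|t|}\psi\|$. It contains $\cH_-$, and
a constant function $\xi$ has norm $\rho^{-1/2}|\xi|$. On $\cY$ the integration
$I=\int_0^t$ has norm at most $1/\rho$, by Young's inequality. The operator
$\hat H_1$ has norm at most $2M$, by Eq.\ (\ref{an}) applied to $\Theta\psi$ and
$(1-\Theta)\psi$. The physical state with $\psi(0)=\xi$ solves
$\psi=\xi-i\lambda I\hat H_1\psi$. For $y<1/2$ it is therefore given by the
series of Smith and Ahmadi \cite{SA},
\[
\psi=S(\lambda)\xi=\sum_{j\ge0}(-i\lambda I\hat H_1)^j\xi\,,\qquad
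\|S(\lambda)\|\le\frac{\rho^{-1/2}}{1-2y}\,,
\]
which also converges for complex $\lambda$. By Eq.\ (\ref{sharp}),
$\Delta(0)=1+\lambda S(\bar\lambda)^\dagger ZS(\lambda)$. So $\Delta(0)$ and
$\gamma_tS$ are analytic in $\lambda$, with
\[
\|\Delta(0)-1\|\le\frac{y}{(1-2y)^2}\,,\qquad
\|\gamma_tS\|\le1+\frac{\sqrt2\,y}{1-2y}\,e^{\rho|t|}\,.
\]
By translation the first bound holds for every $\Delta(t)$. It is less than one
for $y<1/4$, and there the binomial series for $\Delta^{\pm1/2}$ converge. Hence
$U(t,0)=\Delta(t)^{1/2}\gamma_tS\,\Delta(0)^{-1/2}$ is analytic. On the circle
$y=1/5$ the three factors are bounded by $4/3$, $\frac32e^{\rho|t|}$ and $3/2$.
Cauchy's estimates and a translation give Eq.\ (\ref{err}).

The radius of convergence does not shrink with time, in contrast with the
classical series (\ref{cldiv}). The exact result also reaches couplings where the
series diverges. For $\hat H_1=-\cos\hat p_0$ the physical state is $e^{ikt}$ with
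$k=\lambda\cos k$. This is Kepler's equation at mean anomaly $\pi/2$. The radius
of convergence of $k(\lambda)$ is the Laplace limit $0.6627\dots$, whereas
(i)--(iv) hold for all $|\lambda|<1$.

\subsection{The Limit $\hbar\to0$\label{SC}}
We now restore $\hbar$ and denote by $\hat b=\Op(b)$ the Weyl operator of a
symbol $b$. We use three standard facts about symbols in $C_b^\infty$
\cite[Ch.~4]{zworski}. The operator $\hat b$ is bounded uniformly in $\hbar\le1$.
If $b\ge0$ then $\hat b\ge-C\hbar$. Finally,
\[
\hat b_1\hat b_2=\Op\bigl(b_1b_2+\tfrac{i\hbar}{2}[b_1,b_2]_P+\hbar^2r\bigr)\,,
\]
with $r$ bounded in $C_b^\infty$. The last formula also holds, with $r=0$, when
one factor is $q_0$ or $p_0$. Constants may now depend on the symbols.

Fix $\lambda$ and $H_1$ as in Sect.\ \ref{CL}. The classical constraint has a
unique solution $p_0=-h(t,q_i,p_i)$, and $h\in C_b^\infty$. Let $U_h$ be the
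propagator of the reduced Hamiltonian $\hat h(t)$, and let
$\Delta_{FP}=[q_0,H]_P|_{p_0=-h}$ be the classical Faddeev-Popov determinant. We
show that {\it for small $\hbar$ statements {\rm (i)--(iv)} hold and, for all
$t$ and $s$,}
\be
\|\Delta(t)-\hat\Delta_{FP}(t)\|\le C\hbar\,,\qquad
\|U(t,s)-U_h(t,s)\|\le C\hbar\,(1+|t-s|)\,.
\label{semi}
\ee

Apply Sect.\ \ref{EQ} in the variable $t/\hbar$. Then
$B=\Op(\partial_{p_0}H)\ge c-C\hbar$ and $B'=\Op(\partial_{p_0}^2H)$, so (A)--(C)
hold with constants independent of $\hbar$. Commutators with $t/\hbar$ and
$\hat p_0$ preserve the symbol class. Hence each $\hat b$ is uniformly bounded on
$\cD_-$ and its translates. Let $\psi$ be a physical state of norm one. By Eqs.\
(\ref{ell}), (\ref{loc}) and (\ref{J}),
\be
\sup_t|(\hat b\psi)(t)|\le C\,.
\label{sup}
\ee

Taylor's formula in $p_0$ gives $H=\omega^2(p_0+h)$ with $\omega\in C_b^\infty$
and $\omega\ge\sqrt c$. Since $[\omega^{-1},H]_P=[p_0+h,\omega]_P$, the product
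formula yields
$(\hat p_0+\hat h)\,\hat\omega=\Op(\omega^{-1})\hat H+\hbar^2\hat r$. Thus
$\phi=\hat\omega\psi$ solves $(\hat p_0+\hat h)\phi=\hbar^2\hat r\psi$. Duhamel's
formula and Eq.\ (\ref{sup}) give
\be
|\phi(t)-U_h(t,s)\phi(s)|\le C\hbar\,|t-s|\,.
\label{duh}
\ee
Any $b\in C_b^\infty$ can be written as $b^\circ+b_1H$, where
$b^\circ=b|_{p_0=-h}$ and $b_1\in C_b^\infty$. Hence
$(\hat b\psi)(t)=\hat b^\circ(t)\psi(t)+O(\hbar)$, uniformly in $t$. With
$d=\Delta_{FP}^{1/2}=\omega^\circ$ we obtain
\be
\phi(t)=\hat d(t)\psi(t)+O(\hbar)\,,\qquad
(B\psi)(t)=\hat d(t)^2\psi(t)+O(\hbar)\,.
\label{onshell}
\ee

Now use Eq.\ (\ref{flux}) with steps centered at $s$ and of width $1$ or $2$ in
$t$. These correspond to $R=1/\hbar$ and $R=2/\hbar$, so
${\mathcal R}=O(\hbar)$ in Eq.\ (\ref{K}). For $v=\sqrt{\chi_s'}$ we have
\[
[B,v]\,(t-s-i)=[B,(t-s-i)v]-v[B,t]=O(\hbar)\,,
\]
because $(t-s-i)v\in C_b^\infty$. Hence $\|[B,v]\psi\|=O(\hbar)$, and Eq.\
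(\ref{onshell}) gives, for both widths,
\[
1=\int\chi_s'(t)\,|\phi(t)|^2dt+O(\hbar)\,.
\]
The same relation then holds for the combination $\tilde\chi'$ of Sect.\
\ref{PT}, which has integral one and decays like $|t-s|^{-4}$. By Eq.\
(\ref{duh}), $|\phi(t)|^2=|\phi(s)|^2+O(\hbar|t-s|)$. Therefore
$|\hat d(s)\psi(s)|^2=1+O(\hbar)$.

Comparing with Eq.\ (\ref{FP}) we get $\Delta=\hat d^{\,2}+O(\hbar)$, which gives
the first bound in Eq.\ (\ref{semi}). Both $\Delta$ and $\hat d$ are uniformly
positive, so $\Delta^{1/2}=\hat d+O(\hbar)$ and
$\Gamma_t\psi=\phi(t)+O(\hbar)$. The second bound now follows from Eq.\
(\ref{duh}).

\section{FRW Universes Coupled to a Scalar Field}
Consider a flat Friedmann-Robertson-Walker (FRW) universe with scale factor
$e^{\bar q_0}$ and scalar field $\bar q_1$. Following Ref.\ \cite{cav}, the
constraint is
\be
H=\tfrac12(\bar p_1^2-\bar p_0^2)+\lambda H_1\,,\qquad
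H_1=e^{6\bar q_0}\,\bar q_1^{\,n}/n!\,.
\ee
For positive $\bar p_0,\bar p_1$ it takes the form (\ref{H}) under the canonical
transformation
\be
\bar p_{0,1}=\sqrt{p_1\mp p_0}\,,\qquad
\bar q_{0,1}=(q_1\mp q_0)\,\bar p_{0,1}\,.
\ee
Differentiating with respect to $p_0$ we find the rate of the clock,
\be
[q_0,H]_P=1+\lambda H_1\left(\frac{n}{2\bar p_1^2}-\frac{3\bar q_0}{\bar p_0^2}\right).
\label{rate}
\ee
This clock cannot be used everywhere. For $n=0$ and $\lambda>0$, for instance,
Eq.\ (\ref{rate}) behaves like $1-3\bar q_0/2$ on physical orbits at large
volume, and becomes negative. The approximate scheme of Ref.\ \cite{cav} is
likewise restricted to a region of phase space.

We make the restriction explicit by replacing $H_1$ with $\zeta H_1$. Here
$\zeta\in C_b^\infty$ is real, is supported in
\[
q_0\ge-L\,,\qquad|q_1|\le L\,,\qquad L^{-1}\le\bar p_0,\bar p_1\le L\,,
\]
and equals one on a smaller region of the same form. The number $L$ is arbitrary.
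The region extends to the singularity, which lies at $q_0\to+\infty$. There
$e^{6\bar q_0}$ decays exponentially, so $\zeta H_1$, extended by zero, is a
Schwartz function on $\R^4$.

It follows that (i)--(iv) and the Schr\"odinger equation (\ref{schr}) hold for
every $n$, every $\hbar$ and either sign of $\lambda$, provided that
\be
|\lambda|\,\bigl\|\Op\bigl(\partial_{p_0}(\zeta H_1)\bigr)\bigr\|<1\,.
\ee
For small $\hbar$ it suffices, by Sect.\ \ref{SC}, that the classical bracket
$[q_0,H]_P$ of the cut-off model be positive everywhere. Positivity of the
bracket between time and constraint is the validity criterion that Ref.\
\cite{cav} proposed for its approximation. Here the same criterion, applied to
the clock of order zero, guarantees an exact quantum theory.

For the closed universe $H_1$ acquires the factor
$[2\bar p_0/(1+e^{4\bar q_0})]^3$ \cite{cav}. The function $\zeta H_1$ is again
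Schwartz, and the conclusions are the same.

If time is measured by dust \cite{brown}, the unperturbed constraint is
$\hat p_0+\hat h_0$. In this case $\hat h_0$ needs no cutoff. It can be any
self-adjoint realization of the Hamiltonian of gravity and matter, including a
classically chaotic one. The boundedness conditions and Eq.\ (\ref{thr}) then
concern only the interaction with the clock.

\section{Conclusions}
We have shown that a regular constraint with a strictly positive clock rate can
be quantized exactly, whether or not it is integrable. The Dirac, reduced and
Shanmugadhasan descriptions are related by explicit unitary maps. For this class
the order-by-order equivalence of Ref.\ \cite{cav} is replaced by an identity
valid up to an optimal coupling.

Several ingredients come from earlier work. The Faddeev-Popov operator appears at
one loop in Ref.\ \cite{BK}. It was developed by Chataignier \cite{chat} and
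applied to interacting clocks in Ref.\ \cite{CS}. The operator $B$ is the rate
operator of Refs.\ \cite{paiva,rijavec}, and Rijavec obtains unitarity in the
unmodified norm when $B$ commutes with both $t$ and $\hat H$. We assume neither
relation. Our contribution is the proof, from conditions that can be checked on
$\hat H$, that fixing the gauge at a sharp time is a bijection and that $\Delta$
is uniformly bounded above and below. The resolvent bound (\ref{lap}) is of a
known type. It belongs to Mourre's positive commutator method, and bounded
functions of the conjugate operator were used in this way by G\'erard
\cite{mourre}.

Two mathematical results are close to (i) and (iii). When $\hat H$ does not
depend on $t$, these statements are the analogue of the factorization theorems of
Virozub, Markus and Matsaev for increasing operator functions \cite{VM}. Those
theorems do not allow the explicit dependence on $q_0$ present in Eq.\ (\ref{H}).
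Finster, Murro and Schmid \cite{FMS} allow such a dependence. They treat kernels
of time range $\delta$ bounded by $C_0$, under the condition $8eC_0\delta^2<1$,
and for symmetric kernels they use a surface layer product analogous to Eq.\
(\ref{sharp}). For a symmetric kernel perturbing a unitary evolution, Schur's
test bounds the commutator with $t$ by $C_0\delta^2$. So Eq.\ (\ref{thr})
requires only $C_0\delta^2<1$, and it also admits kernels of infinite range.
Their existence theorem covers nonsymmetric kernels as well, which ours does not.

The method has limitations. It concerns a single constraint and a clock whose
rate is bounded and never changes sign. For this reason the scalar field models
of Ref.\ \cite{cav} are covered only with a cutoff, and only after their
integrable part has been brought to the form $p_0$ classically. The exact reduced
Hamiltonian is determined by $\hat H$ and need not be the Weyl operator of $h$;
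the two evolutions are compared in Eq.\ (\ref{semi}). Unbounded clock rates and
systems with several constraints are not treated here.

\end{document}
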